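# On the extended resolvent of the Nonstationary Schrödinger operator for a potential with arbitrary rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended resolvent of the Nonstationary Schrödinger operator is constructed for potentials that do not decay along finitely many nonparallel lines. The profiles on the lines need not be reflectionless, and a decaying term of any size may be added. The tool is a twisting operator built from products of one-dimensional Jost solutions. The resolvent is proved to be meromorphic outside explicit cuts and to admit a bilinear representation in terms of Jost and auxiliary Jost solutions. When the rays in the two half-planes differ, the Fredholm property and the index of the extended operator are found from the transmission coefficients, and the resolvent can fail to exist on an open set.

## 1. Introduction

Every solution of the Korteweg–de Vries equation gives a solution of the Kadomtsev–Petviashvili I equation [1]
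$$(u_t-6uu_x+u_{xxx})_x=3u_{yy}\tag{1}$$
that is constant along a family of parallel lines. The slope of these lines is free, and the profile need not be a soliton. Superpositions of several such waves are therefore natural data for (1), and natural potentials for the associated operator
$$\mathcal L=i\partial_y+\partial_x^2-u(x,y).\tag{2}$$
The spectral theory of (2) for decaying potentials [2, 3] does not apply to them.

The extended resolvent approach was designed for this difficulty [4]. A perturbed single line was studied in [5, 6] for a soliton profile, and in [7] for a generic profile with a small perturbation. For several directions, Boiti, Pempinelli and Pogrebkov [8] considered $N$ solitons superimposed on a decaying background by Darboux transformations. By means of a twisting operator they expressed the resolvent bilinearly in the Jost solutions. In [9] they added a decaying perturbation to the $N$-soliton potential. In both papers all rays are solitonic, since they are produced by Darboux transformations. Sums of moving potentials with general profiles have been studied for real spectral parameter, as charge transfer models, most recently by Chen and Moutinho [10]. We know of no construction of the extended resolvent for them.

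Here we dispense with the Darboux structure and with smallness. For finitely many nonparallel lines with arbitrary profiles, plus an arbitrary decaying term, we prove that the resolvent exists, is unique and is meromorphic outside finitely many cuts (Result A). We then prove the bilinear representation of [8] for this whole class (Result B). The potentials of [8] with nonparallel solitons are a special case. Finally, we let the rays in $y>0$ and $y<0$ be unrelated. A new obstruction then appears: the extended operator has an index, determined by the phase of the ratio of the two transmission coefficients (Result C).

The idea of twisting comes from [8]. The use of the Hilbert identity, the cuts and the auxiliary Jost solutions come from [4–9]. Products of one-dimensional eigenfunctions are a familiar approximation in few-body scattering, and the matching of projections in Section 5 is the usual device of exponential dichotomies [11]. The new step is to show that such a product defines an invertible twisting operator, whose error is compact. We do not treat real values of the spectral parameter, the inverse problem, parallel rays in the same half-plane, or rays along the $x$-axis.

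## 2. Background theory

### 2.1. Extended operators and resolvent

Let $k=\xi+i\eta$, $\ell(k)=kx+k^2y$, $D=i\partial_x$ and $\langle s\rangle=1+|s|$, and let $\theta$ be the Heaviside function. The extension of (2) is
$$L(k)=e^{i\ell(k)}\mathcal Le^{-i\ell(k)}=L_0(k)-u,\qquad L_0(k)=i\partial_y-D^2-2kD.\tag{3}$$
Up to conjugation by a unimodular function, this is the operator $L(q)$ of [8] with $q=(\eta,2\xi\eta)$. We take $\eta>0$, since the reflection $x\to-x$ gives the other half-plane.

With $L^2=L^2(\mathbb R_x)$, put
$$\mathcal Y=L^1(\mathbb R_y;L^2),\qquad \mathcal X=C_0(\mathbb R_y;L^2),\qquad \mathcal X_\infty=L^\infty(\mathbb R_y;L^2).$$
Let $\mathcal D(k)=\{f\in\mathcal X: L(k)f\in\mathcal Y\}$, with the graph norm. **The resolvent $M(k)$ is the inverse of $L(k):\mathcal D(k)\to\mathcal Y$.** The decay required in $\mathcal X$ serves as the uniqueness condition.

For our potentials $C_c^\infty(\mathbb R^2)$ is dense in $\mathcal D(k)$. Indeed, a cutoff at $|y|\sim R$ produces an error $O(\sup_{|y|\ge R}\|f(y)\|)$, after which one mollifies and cuts off in $x$, and mollifies in $y$.

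We describe operators by kernels $A(y,y')$ acting in $L^2$. For $u=0$ the Fourier transform gives
$$M_0(y,y')=-i\operatorname{sgn}(y-y')\,\theta\big(-D(y-y')\big)\,e^{-i(D^2+2kD)(y-y')}.\tag{4}$$
The hat-kernel of $A$ is the kernel of $\widehat A=e^{-i\ell(k)}Ae^{i\ell(k)}$. The superscript d denotes the transpose with respect to $\int fg$.

With $\mathcal Ff(\alpha)=\int e^{i\alpha x}f\,dx$, set
$$\operatorname{Op}(\sigma)f=\frac1{2\pi}\int e^{-i\alpha x}\sigma(x,k+\alpha)\,\mathcal Ff(\alpha)\,d\alpha .$$
This operator is Hilbert–Schmidt if $\sigma\in L^2(dx\,d\alpha)$. Writing $\sigma$ as the integral of its $x$-derivative, we also get
$$\|\operatorname{Op}(\sigma)\|\le\sup_\alpha|\sigma(-\infty,k+\alpha)|+\int\sup_\alpha|\partial_x\sigma|\,dx.\tag{5}$$

We use the following classical facts [12]. Let $c(\alpha)$ be continuous except for a possible jump at $0$, with equal limits at $\pm\infty$. Put $W_c=1-\theta+\theta c(D)$, where $\theta=\theta(x)$. This operator is triangular, and its diagonal blocks are $1$ and the Wiener–Hopf operator $\theta c(D)\theta$.

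**(WH)** $W_c$ is Fredholm if and only if the curve $c(\mathbb R)$, closed by the segment $[c(-0),c(+0)]$, avoids the origin. Its index is minus the winding number of that curve, and if the index is zero it is invertible. If $c$ has no jump, $[\theta,c(D)]$ is compact.

### 2.2. Potentials and one-dimensional Jost solutions

We call $u$ a **line potential** if it is a finite sum
$$u(x,y)=\sum_jV_j(s_j)+w(x,y),\qquad s_j=x-z_j(y),\tag{6}$$
where

1. $V_j\in C^2$ is real, and $|V_j|+|V_j'|+|V_j''|\le C\langle s\rangle^{-\beta}$ with $\beta>2$;
2. $z_j$ is real and locally absolutely continuous, and $z_j'+2p_j\in L^1$ for distinct real numbers $p_j$;
3. $\|w(\cdot,y)\|_2+\|w(\cdot,y)\|_\infty$ is integrable in $y$.

Thus the two halves of a line may be shifted against each other, and $w$ may decay as slowly as a lump. The function
$$h(y)=\langle y\rangle^{-\beta}+\sum_j|z_j'+2p_j|+\|w(\cdot,y)\|_2+\|w(\cdot,y)\|_\infty\tag{7}$$
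is integrable.

For $\operatorname{Im}\kappa>0$ define $m_j(s,\kappa)$ and $\tilde m_j(s,\kappa)$ by
$$m_j''-2i(\kappa-p_j)m_j'=V_jm_j,\qquad \tilde m_j''+2i(\kappa-p_j)\tilde m_j'=V_j\tilde m_j,\tag{8}$$
with $m_j(-\infty)=\tilde m_j(+\infty)=1$. We recall their standard properties [13]. They are holomorphic in $\kappa$ and bounded for $\operatorname{Im}\kappa\ge\eta_0>0$, and $m_j(+\infty)=\tilde m_j(-\infty)=a_j(\kappa)$. Integration by parts in $m_j'=\int_{-\infty}^se^{2i(\kappa-p_j)(s-s')}V_jm_j\,ds'$ gives
$$|m_j'|+|m_j''|+|\tilde m_j'|\le C\langle\kappa\rangle^{-1}\langle s\rangle^{-\beta},\qquad \operatorname{Im}\kappa\ge\eta_0.\tag{9}$$
The function $a_j$ has finitely many zeros $p_j+i\gamma$. They are simple, and the numbers $-\gamma^2$ are the eigenvalues of $H_j=-\partial_s^2+V_j$. At such a zero,
$$|m_j|+|m_j'|+|m_j''|\le Ce^{-\gamma(|s|+s)},\qquad|\tilde m_j|\le Ce^{-\gamma(|s|-s)}.\tag{10}$$

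For $F$ meromorphic in $\kappa$ put
$$I_\eta[F]=\frac1{2\pi}\int_{\operatorname{Im}\kappa=\eta}e^{-i\kappa(x-x')}F\,d\kappa-i\sum_{\operatorname{Im}\kappa>\eta}\operatorname{res}\big(e^{-i\kappa(x-x')}F\big).\tag{11}$$
In all cases below this distribution is independent of $\eta$, by Cauchy's theorem. With $s_j'=x'-z_j(y)$, the one-dimensional completeness relation (formula (3.9) of the preprint [7]) reads
$$I_\eta[\sigma_j]=\delta(x-x'),\qquad\sigma_j=m_j(s_j,\kappa)\,\tilde m_j(s_j',\kappa)/a_j(\kappa).\tag{12}$$
To obtain it, take $p_j=0$, represent $e^{-\epsilon H_j}$ by the integral of the resolvent of $H_j$ over the parabola $\{\kappa^2\}$, and let $\epsilon\to0$. This gives (12) with $x,x'$ arranged in increasing order. Exchanging them changes the integrand by $e^{-\epsilon\kappa^2}$ times an odd entire function of exponential type, whose integral vanishes.

## 3. Twisting transformation

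### 3.1. Construction of the operator ζ

Let $u$ be a line potential, and put
$$\mu=\prod_jm_j(s_j,\kappa),\qquad\tilde\mu=\prod_j\tilde m_j(s_j,\kappa),\qquad a=\prod_ja_j,\qquad t=1/a.\tag{13}$$
Since the $p_j$ are distinct, the poles $\lambda_n=p_j+i\gamma_n$ of the transmission coefficient $t$ are simple. Here and below $j=j(n)$, and $t_n=\operatorname{res}_{\lambda_n}t$.

We call the segments $[\operatorname{Re}\lambda_n,\lambda_n]$ the *cuts*, and denote by $\Omega$ the upper half-plane without them. The lines $\eta=\gamma_n$ are called *critical*. Let $d$ be the smaller of $1$ and the distance from $k$ to these lines. A quantity is *moderate* if it is $O(d^{-c})$ for some integer $c$, uniformly in $y$ and locally uniformly in $k$. Until Section 3.4 we take $k$ noncritical.

Let $\partial_j$ act on the factor $m_j$ only. By (8),
$$L(\kappa)\mu=r-w\mu,\qquad r=-i\sum_j(z_j'+2p_j)\,\partial_j\mu+2\sum_{j<l}\partial_j\partial_l\mu.\tag{14}$$
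For $j\ne l$ we have $\langle y\rangle\le C(\langle s_j\rangle+\langle s_l\rangle)$. Hence (9) gives
$$|r|\le C\langle\kappa\rangle^{-1}h(y)\sum_j\langle s_j\rangle^{-\beta}.\tag{15}$$

Suppose that $\nu$ poles have $\gamma_n>\eta$. For these poles define
$$b_n=e^{-i(\lambda_n-k)s_j}\mu(\lambda_n),\qquad\tilde b_n=-it_ne^{i(\lambda_n-k)s_j}\tilde\mu(\lambda_n).$$
By (10) both are $O(e^{-d|s_j|})$. For each $y$ we define the twisting operator $\zeta:L^2\oplus\mathbb C^\nu\to L^2$, and an operator $\tilde\zeta$ in the opposite direction, by
$$\zeta(f,c)=Wf+\sum_nc_nb_n,\qquad\tilde\zeta g=\Big(\tilde Wg,\ \big(\textstyle\int\tilde b_ng\,dx\big)_n\Big),\tag{16}$$
where
$$W=\operatorname{Op}(\mu),\qquad\mathcal F\tilde Wg(\alpha)=t(k+\alpha)\int e^{i\alpha x}\tilde\mu(x,y,k+\alpha)g(x)\,dx .$$
By (5) and (9), $\|\zeta\|$ and $\|\tilde\zeta\|$ are moderate. Write $\equiv$ for equality modulo compact operators. Comparing the symbols in $L^2(dx\,d\alpha)$, we find
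$$W\equiv1-\theta+\theta\,a(k+D),\qquad\tilde W\equiv1-\theta+t(k+D)\,\theta.\tag{17}$$

The bare operator to be twisted is
$$\Lambda=L_0(k)\oplus\operatorname{diag}\big(i\partial_y-\omega_n(y)\big),\qquad\omega_n=\lambda_n^2-k^2+(\lambda_n-k)z_j',$$
where
$$\operatorname{Im}\omega_n=2\eta(p_j-\xi)+(\gamma_n-\eta)(z_j'+2p_j).\tag{18}$$
Since $e^{i\alpha x}L(k)e^{-i\alpha x}=L(k+\alpha)-\alpha^2-2k\alpha$, equation (14) gives
$$L\zeta=\zeta\Lambda+\mathcal R-w\zeta,\qquad\mathcal R(f,c)=\operatorname{Op}(r)f+\sum_nc_ne^{-i(\lambda_n-k)s_j}r(\lambda_n).\tag{19}$$
This is a direct differentiation when $f$ is smooth in $x$. By mollification, it holds on all continuous functions $F(y)$ with $\Lambda F$ locally integrable.

By (15), the Hilbert–Schmidt norm of $\operatorname{Op}(r)$ and its norm from $L^2$ to $L^1$ are at most $C\eta^{-1/2}h(y)$. Every term of $r(\lambda_n)$ contains $m_j$ or $m_j'$. So by (9) and (10) the remaining columns of $\mathcal R$ are bounded by $Ch(y)\langle s_j\rangle^\beta e^{-d|s_j|}$. Thus $\mathcal R(y)$ is compact, and its norm as a map into $L^1\cap L^2$ is $h(y)$ times a moderate factor.

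### 3.2. Completeness relation

The kernel of $\zeta\tilde\zeta$ is $e^{ik(x-x')}I_\eta[\prod_j\sigma_j]$. Write
$$\prod_j\sigma_j=1+\sum_j(\sigma_j-1)+\sigma'.$$
Here $\sigma'$ is a sum of products of at least two factors $\sigma_j-1$, so that $\sigma'=O(\kappa^{-2})$. By (12),
$$\zeta\tilde\zeta=1+S,\qquad\widehat S(x,x';y)=I_\eta[\sigma'].\tag{20}$$
Letting $\eta\to\infty$ shows that $\widehat S=0$ for $x\le x'$.

For $x>x'$, move the contour to a height $\eta_0$ below all poles, with $2\eta_0<\eta$. On it,
$$|\sigma_j-1|\le C\langle\kappa\rangle^{-1}\langle x-x'\rangle^{\beta-1}\langle s_j\rangle^{1-\beta}.$$
If $s_j$ and $s_j'$ have the same sign, this follows from (9), because $\sigma_j\to1$ when both tend to the same infinity. Otherwise it follows from $|s_j|\le|x-x'|$. The residue at $\lambda_n$ is $O(e^{-\gamma_n|s_j|})$ by (10). Therefore
$$|S(x,x')|\le C\,\theta(x-x')\,e^{-(\eta-2\eta_0)(x-x')}\sum_j\langle s_j\rangle^{1-\beta}.\tag{21}$$

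The last sum has an $x$-integral independent of $y$. So the Volterra series for $(1+S)^{-1}$ converges, its $n$-th term carrying a factor $1/(n-1)!$, and $(1+S)^{-1}-1$ obeys (21) as well. The operator $S$ is compact, norm continuous in $y$, and holomorphic for all $\eta>0$.

By (20), $\zeta$ is surjective. By (17), (WH) and the argument principle, $\operatorname{ind}W=-\nu$, so $\operatorname{ind}\zeta=0$. Hence $\zeta(y)$ is invertible **for every $y$**, and
$$\zeta^{-1}=\tilde\zeta(1+S)^{-1}.\tag{22}$$

### 3.3. Twisting transformation of the resolvent

Put $E=\mathcal R\zeta^{-1}-w$ and $L_1=L-E$. Then (19) becomes the exact relation
$$L_1\zeta=\zeta\Lambda.\tag{23}$$
Since $E:\mathcal X\to\mathcal Y$ is bounded, $L_1$ has the domain $\mathcal D(k)$.

We check that $\zeta$ maps the domain of $\Lambda$ *onto* $\mathcal D(k)$. By (9) and (10), $\zeta$ is locally absolutely continuous in $y$ in operator norm. Its conjugate by the translations in $x$ is twice differentiable in norm. The same is then true of $\zeta^{-1}$, which therefore preserves $H^2$. If $f\in\mathcal D(k)$ and $f_\epsilon$ is its mollification in $x$, we may thus apply (23) to $\zeta^{-1}f_\epsilon$. In the limit we get $\Lambda\zeta^{-1}f=\zeta^{-1}L_1f$, as required.

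For $k\in\Omega$ the operator $\Lambda$ has a bounded inverse $G$ from $L^1$ to $C_0$. It is given by (4) and, in view of (18), by the scalar kernels
$$-i\operatorname{sgn}(y-y')\,\theta\big((\xi-p_j)(y-y')\big)\exp\Big(-i\int_{y'}^y\omega_n\Big).$$
So the inverse of $L_1$ is
$$M_1=\zeta G\zeta^{-1}=M_2(1+S)^{-1},\qquad M_2=\zeta G\tilde\zeta.\tag{24}$$

Let $\varphi=e^{-i\ell(\kappa)}\mu$ and $\psi=e^{i\ell(\kappa)}\tilde\mu$, and fix $\eta_1$ above all poles. For $y>y'$, the hat-kernel of $M_2$ equals
$$\frac1{2\pi i}\int_{-\infty+i\eta}^kt\,\varphi\otimes\psi\,d\kappa-\sum_{\gamma_n>\eta,\ \operatorname{Re}\lambda_n<\xi}t_n\,\varphi(\lambda_n)\otimes\psi(\lambda_n).$$
The sum consists of exactly the residues needed to lift the contour over the poles. The case $y<y'$ is symmetric. Hence
$$\widehat M_2=\frac1{2\pi i}\int_{\mp\infty+i\eta_1}^kt(\kappa)\,\varphi(\kappa)\otimes\psi(\kappa)\,d\kappa,\qquad\pm(y-y')>0,\tag{25}$$
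along any path in $\Omega$ that starts on the line $\operatorname{Im}\kappa=\eta_1$.

### 3.4. Continuation across the critical lines

By (25), the matrix elements of $M_2(y,y')$ between compactly supported functions are holomorphic in all of $\Omega$. Those of $\mathcal R\tilde\zeta$ are holomorphic for $\eta>0$, since its hat-kernel $I_\eta[t\,r\,\tilde\mu]$ is independent of $k$. The norms of $M_2(y,y')$ and of $\mathcal R\tilde\zeta/h(y)$ are moderate.

Let $A(k)$ be either family, and take a small circle $|k'-k_0|=\epsilon$ centred at a critical point. On it, $Q(k')=((k'-k_0)^2-\epsilon^2)^c$ has modulus $(2\epsilon d)^c$. Consequently
$$A(k)=\frac1{2\pi i\,Q(k)}\oint\frac{Q(k')A(k')}{k'-k}\,dk'$$
has a bounded integrand and extends $A$ holomorphically inside the circle. This integral preserves uniform bounds, compactness, strong continuity and strong decay. The identities $L_1M_1g=g$ for $g\in\mathcal Y$, and $M_1L_1f=f$ for $f\in C_c^\infty$, extend by continuity in $k$. The second one extends to $\mathcal D(k)$ by density. We have obtained the first two of the following properties.

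**(i)** $E(y)+w$ is compact, and $E$ is holomorphic for $\eta>0$, with $\widehat E$ independent of $k$. Locally uniformly in $k$, $\|E(y)\|_{L^2\to L^1\cap L^2}\le Ch(y)$.

**(ii)** $M_1(k)$ is holomorphic in $\Omega$ and inverts $L_1(k)$. Its kernel is bounded, is strongly continuous on each side of $y=y'$ up to the boundary, and tends strongly to zero as $|y|\to\infty$.

**(iii)** As $\eta\to\infty$, uniformly in $\xi$, we have $\sup_y\|\zeta-1\|\to0$ and $\sup_{y'}\int\|E(y)M_1(y,y')\|\,dy\to0$.

To prove (iii), note that $\nu=0$ for large $\eta$, and that $\|\zeta-1\|\le C/\eta$ by (5). Now $EM_1=(\mathcal R-w\zeta)M_0\zeta^{-1}$. Estimating $wM_0$ by its operator norm or by its Hilbert–Schmidt norm, we get
$$\|E(y)M_1(y,y')\|\le Ch(y)\Big[\eta^{-1/2}+\min\big(1,(\eta|y-y'|)^{-1/2}\big)\Big].$$
The integral of the right side tends to zero uniformly in $y'$, because $h\in L^1$.

## 4. Resolvent of a line potential

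### 4.1. Existence and analyticity

We first show that $E:\mathcal D(k)\to\mathcal Y$ is compact. Let $f_n$ be bounded in $\mathcal D(k)$. On a bounded interval $I$ the functions $L_0f_n$ are bounded in $L^1(I;L^2)$. So $\int f_n\phi\,dx$ has uniformly bounded variation on $I$ for each $\phi\in H^2$. By Helly's theorem, a subsequence converges weakly in $L^2$ for every $y$.

The operators $E+w$ and $w\,1_{|D|\le R}$ are compact for almost every $y$, with integrable norms. By dominated convergence, they map this subsequence to sequences that converge in $\mathcal Y$.

It remains to bound $w\,1_{|D|>R}f_n$. Cut $f_n$ off in $y$ and apply $M_0$, using $\|1_{|D|>R}M_0(y,y')\|\le e^{-2\eta R|y-y'|}$. This gives $\|1_{|D|>R}f_n\|_{L^1(I;L^2)}\le C_I/R$. Since $f_n$ is bounded in $\mathcal X$ and $\|w(\cdot,y)\|_\infty$ is integrable, $w\,1_{|D|>R}f_n\to0$ in $\mathcal Y$ as $R\to\infty$, uniformly in $n$. Compactness follows.

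Thus $LM_1=1+EM_1$, where $EM_1$ is a holomorphic family of compact operators in $\mathcal Y$. By (iii) its norm is less than $1/2$ for $\eta\ge\eta_1$, after increasing $\eta_1$. Since $\Omega$ is connected, the analytic Fredholm theorem [14] gives the following.

> **Result A.** For every line potential and every $k\in\Omega$, the operator $L(k):\mathcal D(k)\to\mathcal Y$ is Fredholm of index zero. The resolvent
> $$M=M_1(1+EM_1)^{-1}\tag{26}$$
> is meromorphic in $\Omega$, with principal parts of finite rank, and is bounded for $\eta\ge\eta_1$. Its poles are the points where $L(k)f=0$ has a nonzero solution in $\mathcal X$.

The cuts cannot be removed. At a noncritical point of a cut, some $\operatorname{Im}\omega_n$ is integrable by (18). The corresponding operator $i\partial_y-\omega_n$ from $C_0$ to $L^1$ has index $-1$, so $L(k)$ has negative index there.

### 4.2. Jost solutions

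By (14) and (15), $L(k)\mu(k)\in\mathcal Y$. The same calculation gives $L^{\rm d}(k)\tilde\mu(k)\in\mathcal Y$. We define the Jost solution and its dual by
$$\Phi(k)=e^{-i\ell(k)}\big(\mu-ML\mu\big),\qquad\Psi(k)=e^{i\ell(k)}\big(\tilde\mu-M^{\rm d}L^{\rm d}\tilde\mu\big).\tag{27}$$
They are meromorphic in $\Omega$ and solve $\mathcal L\Phi=0$ and $\mathcal L^{\rm d}\Psi=0$. Away from the poles they are the only solutions with
$$e^{i\ell}\Phi-\mu\in\mathcal X,\qquad e^{-i\ell}\Psi-\tilde\mu\in\mathcal X_\infty .$$
For $\Psi$ this holds because a null vector of $L^{\rm d}$ in $\mathcal X_\infty=\mathcal Y^*$ annihilates $L\,C_c^\infty$, which is dense in $\mathcal Y$.

We next compute $\partial_k\widehat M$ at a noncritical point. Let $1_R$ be the indicator of $|y|\le R$, and let $M_R=M_1(1+1_REM_1)^{-1}$. By (i), $M_R\to M$ locally uniformly away from the poles. For nearby $k,k'$ with the same imaginary part, all hat-kernels are bounded in $e^{\eta x}L^2$ on the strip $|y|\le R$. Since $\widehat E$ is independent of $k$, we have on that strip the Hilbert identity
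$$\widehat M_R(k')-\widehat M_R(k)=\big(1-\widehat M_R(k')\widehat E\big)\big(\widehat M_1(k')-\widehat M_1(k)\big)\big(1-\widehat E\widehat M_R(k)\big).\tag{28}$$

By (24) and (25), the middle factor is
$$\frac1{2\pi i}\int_k^{k'}t\,\varphi\otimes\psi_1\,d\kappa,\qquad\psi_1=e^{i\ell}\tilde\mu_1,\qquad\tilde\mu_1=(1+S^{\rm d})^{-1}\tilde\mu .$$
By (21), $\tilde\mu_1$ is bounded and $\tilde\mu_1-\tilde\mu\in\mathcal X_\infty$. Since $E\zeta=\mathcal R-w\zeta$, the operator $\widehat E$ on the left replaces $\varphi$ by $\mathcal L\varphi$ under the integral. On the right, $\psi_1$ can be paired with the range of $\widehat E$, because $E(y)$ maps $L^2$ into $L^1$.

Test (28) on compactly supported functions. The resulting integrand is continuous in $\kappa$ and $k'$. Divide by $k'-k$, let $k'\to k$, and then let $R\to\infty$. We obtain
$$\partial_k\widehat M=\frac t{2\pi i}\,\Phi\otimes\Psi',\qquad\Psi'=e^{i\ell}\big(\tilde\mu_1-M^{\rm d}E^{\rm d}\tilde\mu_1\big).$$
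For a test function $f$, the expression $\widehat M\mathcal Lf=f$ does not depend on $k$. As $\Phi\ne0$, this forces $\mathcal L^{\rm d}\Psi'=0$. Also $e^{-i\ell}\Psi'-\tilde\mu\in\mathcal X_\infty$, so $\Psi'=\Psi$. By analyticity,
$$\partial_k\widehat M(k)=\frac{t(k)}{2\pi i}\,\Phi(k)\otimes\Psi(k)\qquad\text{throughout }\Omega.\tag{29}$$

From now on we test kernels on functions whose supports are separated in $y$. This determines $M$: a map bounded from $L^1$ to $L^\infty$ in $y$ has no part concentrated on $y=y'$. We have
$$|e^{-i\ell(k)(x,y)+i\ell(k)(x',y')}|=e^{\eta(x-x')+2\xi\eta(y-y')}.$$
So on any horizontal line along which $M$ is bounded at infinity, $\widehat M$ tends to zero exponentially as $\xi\to\mp\infty$ for $\pm(y-y')>0$. Integrating (29), we get
$$\widehat M(k)=\frac1{2\pi i}\int_{\mp\infty+i\eta_1}^kt(\kappa)\,\Phi(\kappa)\otimes\Psi(\kappa)\,d\kappa,\qquad\pm(y-y')>0.\tag{30}$$
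The path starts on the line $\operatorname{Im}\kappa=\eta_1$ and is otherwise any path in $\Omega$ that avoids the poles.

### 4.3. Auxiliary Jost solutions and bilinear representation

To lower the path in (30) to the height of $k$, we must control $M$ for large $|\xi|$ and on the cuts.

*Large $|\xi|$.* Fix a noncritical $\eta$. Conjugation by $e^{i\xi x}$ makes $E$ independent of $\xi$, and also $\zeta$ up to the phases of the $b_n$. It turns $G(y,y')$ into a diagonal operator with entries $O(e^{-2\eta|\alpha-\xi||y-y'|})$, where $\alpha$ is the Fourier variable or one of the $p_j$. For $y\neq y'$ this operator and its adjoint tend strongly to zero as $|\xi|\to\infty$.

By (9) and (22), $E\zeta$ and $\zeta^{-1}E$ differ from $-w$ by compact operators. Hence $E(y)M_1(y,y')E(y')-w(y)M_0(y,y')w(y')\to0$ in norm. The kernel of $M_0$ has the form $g(x-x'+2\xi(y-y'))$, with $g$ bounded and vanishing at infinity. So $wM_0w\to0$ in Hilbert–Schmidt norm.

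All these terms are dominated by $Ch(y)h(y')$. Therefore $(EM_1)^2\to0$ in the operator norm of $\mathcal Y$, and $M$ is bounded for large $|\xi|$.

*Values on the cuts.* Choose a continuous $\rho(y)\ge1$ with $\rho\to\infty$ at infinity and $\rho h\in L^1$. Put $\mathcal Y_\rho=\rho^{-1}\mathcal Y$. The argument of Section 4.1 shows that $EM_1$ maps $\mathcal Y$ compactly into $\mathcal Y_\rho$. So $1+EM_1$ is invertible in both spaces or in neither.

As $k$ approaches a noncritical point of a cut from one side, $M_1(y,y')$ stays bounded and converges in norm, locally uniformly in $y,y'$. The weight then makes $EM_1$ norm continuous in $\mathcal Y_\rho$ up to the cut.

Locally, write $EM_1$ as a fixed operator of finite rank plus a small one. Invertibility of $1+EM_1$ then reduces to the nonvanishing of a finite determinant. This determinant is holomorphic, continuous up to the cut, and not identically zero. Its boundary zeros thus have measure zero.

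It follows that almost every line $\operatorname{Im}k=\eta$ is noncritical, contains no pole, and crosses the cuts at points where both limits
$$M_\pm=M(p_j\pm0+i\eta):\mathcal Y_\rho\to\mathcal X_\infty$$
exist. Since $L\mu$ and $L^{\rm d}\tilde\mu$ lie in $\mathcal Y_\rho$, the Jost solutions have one-sided limits there too.

By Section 3.3, the jump of $\widehat M_1$ at such a point is $-\sum t_n\varphi(\lambda_n)\otimes\psi_1(\lambda_n)$. The sum is over the poles with $\operatorname{Re}\lambda_n=p_j$ and $\gamma_n>\eta$. Both limits are taken at the same point, so (28) holds for them without truncation. It gives
$$\widehat M_+-\widehat M_-=-\sum t_n\,\Phi_n(\eta)\otimes\Psi_n(\eta),\tag{31}$$
where we have introduced the auxiliary Jost solutions
$$\Phi_n(\eta)=\varphi(\lambda_n)-\widehat M_+\mathcal L\varphi(\lambda_n),\qquad\Psi_n(\eta)=\big(1-\widehat M_-^{\rm d}\widehat E^{\rm d}\big)\psi_1(\lambda_n).$$
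Clearly $\mathcal L\Phi_n=0$. The $\Phi_n$ are linearly independent, since $1+M_{1,+}E$ is a left inverse of $1-M_+E$. The jump (31) annihilates $\mathcal Lf$ for test functions $f$, so also $\mathcal L^{\rm d}\Psi_n=0$.

We now integrate (29) along the horizontal line and add the jumps (31).

> **Result B.** For every line potential, the representation (30) holds at each $k\in\Omega$ that is not a pole of $M$. For almost every $\eta>0$ and every $\xi$ with $\xi+i\eta\in\Omega$,
> $$\begin{aligned}\widehat M(x,y,x',y';k)=\operatorname{sgn}(y-y')\Big[&\frac1{2\pi i}\int d\alpha\;\theta\big((\xi-\alpha)(y-y')\big)\,t(\alpha+i\eta)\,\Phi(x,y,\alpha+i\eta)\,\Psi(x',y',\alpha+i\eta)\\&-\sum_{\gamma_n>\eta}t_n\,\theta\big((\xi-\operatorname{Re}\lambda_n)(y-y')\big)\,\Phi_n(x,y,\eta)\,\Psi_n(x',y',\eta)\Big].\end{aligned}\tag{32}$$
> Here $t$ is the product of the shifted transmission coefficients $1/a_j$ of the lines. It does not depend on $w$.

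### 4.4. Darboux transformed potentials

The potentials of [8] are $u=u_0-2\partial_x^2\log\det(\mathsf C+\mathsf B)$, with $u_0$ a Schwartz function. The matrix $\mathsf B_{jl}=\int^x\overline{\Phi_0(\kappa_j)}\Phi_0(\kappa_l)\,dx$ is built from the Jost solutions of $u_0$ at points $\kappa_j=p_j+ig_j$, where $g_j+g_l\ne0$. The Hermitian matrix $\mathsf C$ is positive definite on the indices with $g_j>0$ and negative definite on the others. We verify that $u$ is a line potential if the $p_j$ are distinct.

Let $X=(x,y)$. The Fourier transform of $e^{i\ell}\Phi_0-1$ is a Schwartz function divided by the symbol of $L_0$, which has a single nondegenerate zero. So $e^{i\ell}\Phi_0-1=O(|X|^{-1})$, with derivatives $O(|X|^{-2})$. With $e_j=e^{-i\ell(\kappa_j)}$ we get $\mathsf B_{jl}=\bar e_je_l\mathsf b_{jl}$, where $\mathsf b_{jl}-i/(\kappa_l-\bar\kappa_j)$ obeys the same estimates.

Cover the plane by overlapping cones, each containing just one of the rays $x+2p_jy=0$. In such a cone the $e_l$ with $l\neq j$ are exponentially large for $l$ in some set $J$, and exponentially small otherwise. Up to an exponentially small relative error,
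$$\det(\mathsf C+\mathsf B)=\prod_{l\in J}|e_l|^2\,\big(A_0+A_1|e_j|^2\big).$$
The coefficients are products of principal minors:
$$A_0=\det\mathsf b_J\,\det\mathsf C_{J^c},\qquad A_1=\det\mathsf b_{J\cup j}\,\det\mathsf C_{(J\cup j)^c}.$$
The limit of $\mathsf b$ has definite blocks of the same signs as $\mathsf C$, since these blocks are Gram matrices up to sign. So $A_0$ and $A_1$ have nonzero limits of equal sign.

With $\phi=\log(A_1/A_0)$, we obtain in the cone
$$u=-2g_j^2\operatorname{sech}^2(g_js_j)+O(|X|^{-2}),\qquad z_j=-2p_jy-\frac{\phi(-2p_jy,y)}{2g_j}.$$
Since $z_j'+2p_j=O(y^{-2})$, conditions 1–3 hold.

The Jost solution of [8] is a bordered determinant divided by $\det(\mathsf C+\mathsf B)$, and it has the same expansion. After removal of $e^{-i\ell(k)}$, it equals a bounded function of $s_j$ plus $O(|X|^{-1})$ in each cone. Passing to the limit along the ray shows that this function solves the first equation in (8), so it is a multiple of $m_j$. The normalization at $x\to-\infty$ and the overlaps of the cones identify it with $\mu+O(|X|^{-1})$.

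By uniqueness this Jost solution coincides with (27), and likewise for the dual. These solutions have no cuts. Lowering the path in (30) therefore gives the final formula of [8], with the auxiliary terms arising as residues at the $\lambda_n$.

## 5. Potentials with unmatched rays

### 5.1. Matching of the half-planes

Now let $u=u^+$ for $y>0$ and $u=u^-$ for $y<0$, where $u^\pm$ are any two line potentials. Superscripts $\pm$ mark the corresponding objects, and $\Omega=\Omega^+\cap\Omega^-$. This domain is simply connected, and $a^\pm$ have no zeros in it. We define
$$\Delta(k)=\arg a^+(k)-\arg a^-(k),\tag{33}$$
with the branches that are continuous in $\Omega$ and tend to zero as $\eta\to\infty$.

Put $\Pi^\pm=iM_1^\pm(+0,0)$. By (24), and by continuity on the critical lines, these are projections holomorphic in $\Omega$. For each sign, $iM_1(-0,0)=\Pi-1$. Moreover, $M_1(y,0)$ vanishes on $\ker\Pi$ for $y>0$ and on $\operatorname{ran}\Pi$ for $y<0$.

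Enlarge $\mathcal D(k)$ by allowing a jump at $y=0$. The elements of the enlarged space are parametrized bijectively by $g\in\mathcal Y$, $v_+\in\operatorname{ran}\Pi^+$ and $v_-\in\ker\Pi^-$, through
$$f=M_1^\pm\big(\theta(\pm y)g\big)+iM_1^\pm(y,0)v_\pm,\qquad\pm y>0.$$
To see this, multiply $f$ by cutoffs tending to $\theta(\pm y)$, apply $M_1^\pm L_1^\pm=1$, and use (ii).

Consider the operator $\mathcal Af=(Lf,\,f(+0)-f(-0))$, where $Lf$ is computed for $y\ne0$. Any jump $v\in L^2$ is attained, namely by a cutoff of $iM_0(y,0)v$. So $\mathcal A$ and $L(k)$ have equal kernels and isomorphic cokernels. In our parameters,
$$\mathcal A(g,v_+,v_-)=\Big(g+Ef,\ \ v_++v_-+\big[M_1^+\theta(y)g-M_1^-\theta(-y)g\big]_{y=0}\Big),\tag{34}$$
where $E=E^\pm$ for $\pm y>0$.

The term $Ef$ is compact by the argument of Section 4.1, in which a jump only adds a source concentrated at $y=0$. The rest of (34) is triangular. Hence $L(k)$ is Fredholm if and only if
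$$\Gamma:\operatorname{ran}\Pi^+\oplus\ker\Pi^-\to L^2,\qquad\Gamma(v_+,v_-)=v_++v_-,$$
is Fredholm, and the two indices are equal.

Near any $k_0$, the projections $\Pi^+(k)$ and $1-\Pi^-(k)$ identify the subspaces at $k_0$ with those at $k$. So $\mathcal A$ is locally a holomorphic family between fixed spaces. By (iii), $\Pi^\pm\to\theta(-D)$ in norm and the term $Ef$ becomes small as $\eta\to\infty$. Thus $\mathcal A$ is invertible for large $\eta$.

### 5.2. Index of the extended operator

Let $k$ be noncritical, and put $P_\pm=\theta(\pm D)$. The range of $\Pi^+$ is the direct sum of $W^+P_-L^2$ and the span of $n_+$ vectors $b_n^+$. These belong to the zeros of $a^+$ above and to the left of $k$. Similarly, $\ker\Pi^-$ is the sum of $W^-P_+L^2$ and the span of $n_-$ vectors, belonging to the zeros of $a^-$ above and to the right of $k$. Here $W^\pm$ are taken at $y=0$.

By (17), $W^+P_-+W^-P_+\equiv W_c$, where
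$$c(\alpha)=a^+(k+\alpha)\quad(\alpha<0),\qquad c(\alpha)=a^-(k+\alpha)\quad(\alpha>0).$$
By (WH), $\Gamma$ is Fredholm exactly when $a^+(k)/a^-(k)$ is not negative. In that case $\operatorname{ind}\Gamma=n_++n_--\operatorname{wind}c$.

Along $\alpha<0$ the argument of $c$ increases by $\arg a^+(k)+2\pi n_+$, since the path passes below $n_+$ zeros. Along $\alpha>0$ it increases by $-\arg a^-(k)+2\pi n_-$. The closing segment contributes the number in $(-\pi,\pi)$ that is congruent to $-\Delta$ modulo $2\pi$. Therefore $\operatorname{ind}\Gamma$ is minus the integer nearest to $\Delta/2\pi$.

It remains to treat critical $k$. The operator $\Gamma$ is Fredholm if and only if $\Pi^-:\operatorname{ran}\Pi^+\to\operatorname{ran}\Pi^-$ is. This property depends only on $\Pi^\pm$ modulo compact operators.

For a continuous nonvanishing $c$ with $c(\pm\infty)=1$, put
$$Q_c=W_cP_-\big(1-\theta+c(D)^{-1}\theta\big).$$
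Its diagonal blocks do not depend on $c$. Its off-diagonal blocks are $\theta c(D)P_-(1-\theta)$ and $(1-\theta)P_-c(D)^{-1}\theta$. By the last assertion of (WH), the class of $Q_c$ modulo compact operators depends only on $c(0)$, and it does so continuously.

By (17) and (24), $\Pi^\pm(k)\equiv Q_{c^\pm}$ whenever $c^\pm(0)=a^\pm(k)$ and $k$ is noncritical. By continuity the same holds for critical $k$. Choose $c^\pm$ with winding number zero. Then $W_{c^\pm}$ are invertible, and $\Pi^\pm\equiv W_{c^\pm}P_-W_{c^\pm}^{-1}$. So $\Gamma$ is Fredholm together with $W_{c^+}P_-+W_{c^-}P_+$, and (WH) gives the same criterion as before. The index formula extends because the index is locally constant.

Applying the analytic Fredholm theorem to $\mathcal A$, we arrive at the following.

> **Result C.** Let $u=u^\pm$ for $\pm y>0$, with arbitrary line potentials $u^\pm$, and let $k\in\Omega$. The operator $L(k)$ is Fredholm if and only if $\Delta(k)$ is not an odd multiple of $\pi$. In that case
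> $$\operatorname{ind}L(k)=-n,\qquad\text{where }n\in\mathbb Z,\quad|\Delta(k)-2\pi n|<\pi.\tag{35}$$
> The resolvent does not exist where $|\Delta(k)|\ge\pi$, whatever the decaying part of the potential. It exists outside a discrete set, and is meromorphic, in the component of $\{|\Delta|<\pi\}$ that contains all $k$ with large $\eta$.

If $a^+=a^-$, this component is all of $\Omega$. In any other component of $\{|\Delta|<\pi\}$ the resolvent is either meromorphic or exists nowhere. We do not decide between these two cases, and we do not extend (32) to unmatched rays.

### 5.3. Example

Take a single ray, $u=-6\,\theta(y)\operatorname{sech}^2x+w$, with any $w$ obeying condition 3. Then $a^-=1$, the cut is $[0,2i]$, and
$$a^+(k)=\frac{(k-i)(k-2i)}{(k+i)(k+2i)}=\frac{s-1}{s+1},\qquad s=\frac{k^2-2}{3ik}.$$
For $\xi\ne0$, the number $s$ is real only on $|k|=\sqrt2$, where $s=2\eta/3\in(0,1)$. On the imaginary axis above $2i$ we have $a^+>0$. Hence, within $\Omega$, $a^+$ is negative exactly on the half-circle $|k|=\sqrt2$. Also $\Delta\to\mp2\pi$ as $k\to0$ with $\pm\xi>0$.

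By Result C the resolvent is meromorphic in the part of $\Omega$ where $|k|>\sqrt2$. On the half-circle, $L(k)$ is not Fredholm. Inside it the index equals $\operatorname{sgn}\xi$, so the resolvent exists at no point of either quarter-disc. In the right quarter-disc, $L(k)f=0$ has a nonzero solution in $\mathcal X$ for *every* $k$, whereas for a line potential this happens only at isolated points.
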